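# Automorphisms of quantum matrices from the PBW basis alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Launois and Lenagan proved that the automorphism group of generic $m\times n$ quantum matrices is a torus when $m\ne n$ and $\{m,n\}\neq\{1,3\}$. We give a short proof, over any field, whose only input is the basis of ordered monomials. A nontrivial unipotent automorphism degenerates to one of a quantum affine space. This produces an integer matrix with exactly one negative entry, which three linear identities rule out. One further degeneration gives Yakimov's theorem for square matrices.

## 1. Introduction

Let $K$ be a field and let $q\in K^\times$ not be a root of unity. Let $P=\{1,\dots,m\}\times\{1,\dots,n\}$, with $mn>1$, ordered lexicographically. Write $p\to r$ if $r$ lies to the right of $p$ in the same row, or below $p$ in the same column. A *rectangle* is a quadruple
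$$a=(i,j),\quad b=(i,l),\quad c=(k,j),\quad d=(k,l)\qquad(i<k,\ j<l).$$
The algebra $R=\mathcal O_q(M_{m,n})$ has generators $x_p$ ($p\in P$) of degree one, and relations
$$
\begin{aligned}
x_px_r&=q\,x_rx_p &&\text{if }p\to r, &&\text{(R1)}\\
x_bx_c&=x_cx_b &&\text{for every rectangle}, &&\text{(R2)}\\
x_ax_d-x_dx_a&=(q-q^{-1})\,x_bx_c &&\text{for every rectangle}. &&\text{(R3)}
\end{aligned}
$$
We use one standard fact [BG, Chapter I.2]:

> **PBW basis.** The ordered monomials $x^\alpha=\prod_p x_p^{\alpha_p}$, for $\alpha\in\mathbb N^P$, form a basis of $R$.

The maps $x_{ij}\mapsto\lambda_i\mu_jx_{ij}$ form a group $H\cong(K^\times)^{m+n-1}$ of $K$-algebra automorphisms. Transposition $\theta:x_{ij}\mapsto x_{ji}$ is an isomorphism onto $\mathcal O_q(M_{n,m})$, so we assume $m\le n$ in the proofs.

**Theorem A** (Launois–Lenagan). *If $m\ne n$ and $\{m,n\}\ne\{1,3\}$, then $\operatorname{Aut}R=H$.*

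**Theorem B** (Yakimov). *If $m=n\ge2$, then $\operatorname{Aut}R=H\rtimes\langle\theta\rangle$.*

### Previous proofs

Alev and Chamarie [AC] treated the shapes $1\times n$ and $2\times2$. Theorem A over $\mathbb C$ is the main theorem of [LL1]. That proof first classifies the height one primes, using Goodearl–Letzter stratification, Cauchon's deleting derivations and noncommutative unique factorisation. It then finds the action of automorphisms on these primes, with a separate analysis for $n=3m$, and ends with an induction using the preferred basis.

Theorem B was conjectured in [LL1] and proved for $n=3$ in [LL2]. Yakimov [Y1] proved it in general, using results of [LL2] and his rigidity theorem for completed quantum tori [Y2].

Goodearl and Yakimov [GY] proved both theorems over any field, by combining that rigidity theorem with their quantum cluster structures on quantum nilpotent algebras. Recent work on related algebras [JM, J] relies on [GY] to exclude unipotent automorphisms.

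### What is new

The theorems are known; the proofs are new. Theorem A is proved in §§2–4 without prime ideals, localisation, completion, quantum minors or induction on the size of the matrix. Theorem B needs only the short §5 in addition.

The key step is Lemma 3: *after a suitable constant is added to the weights of a PBW filtration, a given nontrivial unipotent automorphism preserves the filtration and stays nontrivial on the associated graded algebra.* This takes the place of both the classification of height one primes and the rigidity of quantum tori. The linear part of an automorphism is found from the symmetries of the directed graph $(P,\to)$.

Several ingredients have precedents.

- The splitting into linear and unipotent parts follows [AC, LL1, LL2].
- Filtrations whose associated graded algebra is a quantum affine space go back to [DK].
- The role of monomials that commute like a generator appears in [AC, CPWZ].
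- Lemma 4(ii) is similar in spirit to the use of the Nakayama automorphism in [LMZ].
- Extremal parts of automorphisms are used, for completed quantum tori, in [Y2].

An appendix, which is not used for Theorems A and B, recovers the primitivity criterion of [LL1] from the same linear identities.

## 2. The linear part

An automorphism $\varphi$ is *unipotent* if each $\varphi(x_p)-x_p$ has only terms of degree at least $2$. The *support* of a linear form $u=\sum u_px_p$ is $\operatorname{supp}u=\{p:u_p\ne0\}$.

**Lemma 1.** *If linear forms $u,v\in R$ satisfy $uv=qvu$, then $p\to r$ for all $p\in\operatorname{supp}u$ and $r\in\operatorname{supp}v$.*

*Proof.* Put $E_{pr}=x_px_r-qx_rx_p$, so that $\sum u_pv_rE_{pr}=0$. The coefficient of $x_p^2$ is $(1-q)u_pv_p$. Hence the supports are disjoint, and each unordered pair $\{p,r\}$ contributes at most one term to the sum.

If $p\to r$, then $E_{pr}=0$. Otherwise $E_{pr}$ is $1-q$ or $q^{-1}-q$ times the ordered product of $x_p$ and $x_r$, plus a multiple of $x_bx_c$ when $\{p,r\}=\{a,d\}$ for a rectangle. By triangularity, such elements belonging to distinct unordered pairs are linearly independent. So none of them occurs in the sum. ∎

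**Proposition 2.** *Every automorphism of $R$ is a product $h\varphi$, where $\varphi$ is unipotent and $h$ lies in $H$ (if $m\neq n$) or in $H\rtimes\langle\theta\rangle$ (if $m=n$).*

*Proof.* Let $\sigma\in\operatorname{Aut}R$. Each $p$ has a neighbour $r$ in the graph $(P,\to)$, and $\sigma(x_p)\sigma(x_r)=q^{\pm1}\sigma(x_r)\sigma(x_p)$. Comparing terms of lowest degree shows that $\sigma(x_p)$ has no constant term. The same holds for $\sigma^{-1}$. So the linear parts of the $\sigma(x_p)$ define a graded automorphism $h$, and $h^{-1}\sigma$ is unipotent.

A nonzero term in the determinant of $h$ on linear forms gives a permutation $\pi$ of $P$ with $\pi(p)\in\operatorname{supp}h(x_p)$ for all $p$. By Lemma 1, $\pi$ is an automorphism of the finite directed graph $(P,\to)$. It fixes the unique source $(1,1)$. The neighbours of $(1,1)$ form two chains, with $n-1$ and $m-1$ elements and no arrows between them. So $\pi$ fixes both chains pointwise, or $m=n$ and $\pi$ interchanges them. Every other vertex $(i,j)$ is the only common target of arrows from $(i,1)$ and $(1,j)$. Thus $\pi$ is the identity or, when $m=n$, the transposition. Replacing $h$ by $\theta h$ in the latter case, we may assume that $p\in\operatorname{supp}h(x_p)$ for all $p$.

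Suppose $\operatorname{supp}h(x_p)$ also contains some $r\ne p$. By Lemma 1, $r$ is joined to all $m+n-2$ neighbours of $p$, in the same directions as $p$ is. There are no loops, so $r$ is not itself a neighbour of $p$. Hence $p$ and $r$ are opposite corners of a rectangle and have exactly two common neighbours. This forces $m=n=2$ and, by the directions, $\{p,r\}=\{b,c\}$.

In that case $h$ rescales $x_a$ and $x_d$. By (R3), the linear forms $h(x_b),h(x_c)$ in the polynomial ring $K[x_b,x_c]$ have product in $K^\times x_bx_c$. So each involves only one variable, a contradiction.

Therefore $h(x_p)=h_px_p$ for all $p$. By (R3), $h_{ij}=h_{i1}h_{1j}/h_{11}$, so $h\in H$. ∎

## 3. Degenerating a unipotent automorphism

Call an algebra $S$ a *degeneration* of $R$ if it has generators $x_p$ whose ordered monomials form a basis, and it satisfies (R1)–(R3) with the right side of (R3) replaced by $0$ for some set of rectangles. The empty set gives $R$. The set of all rectangles gives a quantum affine space, which we call $A$. Only $R$ and $A$ are needed for Theorem A.

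Let $(e_p)$ be the standard basis of $\mathbb Z^P$. Define an alternating bilinear form by $\omega(e_p,e_r)=1$ if $p\to r$, $-1$ if $r\to p$, and $0$ otherwise. In $A$ we have
$$x^\alpha x^\beta=q^{\omega(\alpha,\beta)}x^\beta x^\alpha\in K^\times x^{\alpha+\beta}.$$
In particular, $A$ is a domain.

A weight $w\in\mathbb Q^P$ is *admissible* if $w_a+w_d\ge w_b+w_c$ for every rectangle. Its entries may be negative. In a degeneration $S$, rewriting an adjacent out-of-order pair in a word produces lexicographically smaller words of the same length and no greater weight. Hence $S$ is graded by degree, and the spaces
$$F_s=\operatorname{span}\{x^\alpha:w\cdot\alpha\le s\}\qquad(s\in\mathbb Q)$$
satisfy $F_sF_t\subseteq F_{s+t}$.

The associated graded algebra $\operatorname{gr}_wS=\bigoplus_sF_s/F_{<s}$ has the ordered monomials as a basis. It is the degeneration obtained from $S$ by deleting the right side of (R3) wherever $w_a+w_d>w_b+w_c$. Thus **adding the same constant to all entries of $w$ changes neither admissibility nor the algebra $\operatorname{gr}_wS$.**

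For $w_{ij}=ij$ we have $w_a+w_d-w_b-w_c=(k-i)(l-j)>0$, so $\operatorname{gr}_wS=A$. It follows that every degeneration is a domain. In particular $\deg(fg)=\deg f+\deg g$, where $\deg$ denotes the highest degree of a term.

Note also that a unipotent automorphism of $S$ preserves the lowest homogeneous component of every element, and hence so does its inverse.

**Lemma 3.** *Let $\varphi\ne\mathrm{id}$ be a unipotent automorphism of a degeneration $S$, and let $w$ be admissible. Then $\operatorname{gr}_wS$ has a unipotent automorphism $\psi\ne\mathrm{id}$ which fixes every generator fixed by $\varphi$.*

*Proof.* Consider the pairs $(p,\alpha)$ such that $x^\alpha$ occurs in $\varphi(x_p)-x_p$. They form a finite nonempty set, and each has $|\alpha|=\sum_r\alpha_r\ge2$. Add to all entries of $w$ the constant
$$t=\min_{(p,\alpha)}\frac{w_p-w\cdot\alpha}{|\alpha|-1}.$$
The new weight satisfies $w\cdot\alpha\le w_p$ for all these pairs, with equality for at least one. In particular $\varphi(F_s)\subseteq F_s$ for all $s$.

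Suppose $f\notin F_s$, and let $f_k$ be its homogeneous component of least degree that lies outside $F_s$. The degree $k$ component of $\varphi(f)$ is $f_k$ plus components of the elements $\varphi(f_j)\in F_s$ with $j<k$. Since $F_s$ is spanned by monomials, $\varphi(f)\notin F_s$.

Therefore $\varphi(F_s)=F_s$ for all $s$, and $\varphi$ induces an automorphism $\psi$ of $\operatorname{gr}_wS$. The element $\psi(x_p)$ consists of the terms of $\varphi(x_p)$ of weight exactly $w_p$. So $\psi$ is unipotent and fixes the generators that $\varphi$ fixes. By the choice of $t$, it is not the identity. ∎

Say that a nonzero element $z\in S$ has *type* $\beta\in\mathbb Z^P$ if $zx_r=q^{\omega(\beta,e_r)}x_rz$ for all $r\in P$.

**Lemma 4.** *Let $\varphi$ be a unipotent automorphism of a degeneration $S$.*

*(i) If $\varphi(x_p)$ lies in $x_pS$ or in $Sx_p$, then $\varphi(x_p)=x_p$.*

*(ii) If $S$ contains an element of type $\beta$, then $\omega(\beta,\alpha-e_p)=0$ whenever $x^\alpha$ occurs in $\varphi(x_p)$.*

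*Proof.* (i) If $\varphi(x_p)=x_pf$, then $x_p=\varphi^{-1}(x_p)\varphi^{-1}(f)$. Comparing degrees shows that $f$ is a scalar, and unipotence gives $f=1$. The other case is symmetric.

(ii) Let $z$ have type $\beta$. Then $zf=\tau(f)z$ for all $f\in S$, where $\tau$ is the linear map $x^\alpha\mapsto q^{\omega(\beta,\alpha)}x^\alpha$. Take $f=\varphi(x_p)$ and apply $\varphi^{-1}$:
$$\varphi^{-1}(z)\,x_p=g\,\varphi^{-1}(z),\qquad\text{where } g=\varphi^{-1}\tau\varphi(x_p).$$
Hence $\deg g=1$. The lowest component of $g$ is $q^{\omega(\beta,e_p)}x_p$, so this is all of $g$. Therefore $\tau\varphi(x_p)=q^{\omega(\beta,e_p)}\varphi(x_p)$. The claim follows because $q$ is not a root of unity. ∎

Let $\operatorname{rad}\omega=\{\gamma\in\mathbb Z^P:\omega(e_r,\gamma)=0\text{ for all }r\}$. Call $p\in P$ *exceptional* if some $\gamma\in\operatorname{rad}\omega$ has $\gamma_p=-1$ and $\gamma_r\ge0$ for all $r\ne p$.

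**Proposition 5.** *A unipotent automorphism $\varphi\neq\mathrm{id}$ of a degeneration moves $x_p$ for some exceptional $p$.*

*Proof.* Lemma 3 with $w_{ij}=ij$ gives a unipotent automorphism $\psi$ of $A$ and a generator $x_p$ moved by both $\psi$ and $\varphi$. By Lemma 4(i), some monomial $x^\alpha$ of $\psi(x_p)$ has $\alpha_p=0$. In $A$, each $x_r$ has type $e_r$. So Lemma 4(ii) gives $\alpha-e_p\in\operatorname{rad}\omega$, and $p$ is exceptional. ∎

## 4. Three linear identities, and the proof of Theorem A

Regard $\gamma\in\mathbb Z^P$ as an integer matrix. Then $\omega(e_p,\gamma)$ is the sum of the entries directly to the right of or below $p$, minus the sum of those directly to the left of or above $p$.

For a rectangle with adjacent rows and adjacent columns,
$$\omega(e_a-e_b-e_c+e_d,\ \gamma)=2(\gamma_a-\gamma_d),\tag{1}$$
since all other entries cancel. So every $\gamma\in\operatorname{rad}\omega$ is constant along diagonals:
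$$\gamma_{i+1,j+1}=\gamma_{ij}.\tag{2}$$
For $\gamma$ satisfying (2), the following sum telescopes:
$$\omega(e_{1j}-e_{1,j+1},\gamma)=\gamma_{1,j+1}+\gamma_{1j}+\sum_{k=2}^m(\gamma_{kj}-\gamma_{k,j+1})=\gamma_{1,j+1}+\gamma_{mj}.$$
This computation and its transpose show that every $\gamma\in\operatorname{rad}\omega$ satisfies
$$\gamma_{1,j+1}=-\gamma_{mj}\quad(j<n),\qquad\qquad\gamma_{i+1,1}=-\gamma_{in}\quad(i<m).\tag{3}$$
In words, a diagonal changes sign when it wraps around an edge of the matrix.

**Lemma 6.** *Let $m\le n$, and let $p$ be exceptional. Then either $(m,n)=(1,3)$, or $m=n$ and $p\in\{(1,n),(n,1)\}$.*

*Proof.* Take $\gamma\in\operatorname{rad}\omega$ whose only negative entry is $\gamma_p=-1$.

Let $m=1$. By (3), the entries of $\gamma$ alternate between $1$ and $-1$, so $n\le3$. For $n=2$ the form $\omega$ is nondegenerate. Hence $n=3$.

Let $m\ge2$. By (2), $p$ is alone on its diagonal, so $p=(1,n)$ or $p=(m,1)$. The half-turn of the matrix interchanges these two positions and replaces $\omega$ by $-\omega$. We may therefore assume $p=(1,n)$. By (3), (2) and (3) again,
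$$\gamma_{1m}=-\gamma_{m,m-1}=-\gamma_{21}=\gamma_{1n}=-1 .$$
Only one entry is negative, so $m=n$. ∎

**Proof of Theorem A.** By Lemma 6, no position is exceptional. By Proposition 5, the only unipotent automorphism of $R$ is the identity. By Proposition 2, $\operatorname{Aut}R=H$. ∎

*The excluded shape.* For $(m,n)=(1,3)$ we have $R=A$ and $\operatorname{rad}\omega=\mathbb Z(1,-1,1)$. By Lemma 4(ii), a unipotent automorphism fixes $x_{11}$ and $x_{13}$ and sends $x_{12}$ to $x_{12}+\lambda x_{11}x_{13}$. Every $\lambda\in K$ is compatible with the relations. With Proposition 2, this recovers the description in [AC].

## 5. Square matrices

Let $m=n\ge2$. Now only the corners $(1,n)$ and $(n,1)$ can be exceptional. We control them by keeping one relation (R3) at each.

**Proof of Theorem B.** Let $S$ be the degeneration in which the right side of (R3) survives exactly for the upper right and lower left $2\times2$ blocks.

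For $n=2$ this is $R$. For $n\ge3$ it is $\operatorname{gr}_wR$, where $w_{ij}=ij$ except that $w_{1n}=w_{n1}=n+1$. Indeed, $w_a+w_d-w_b-w_c$ equals $(k-i)(l-j)$ minus the number of these two corners in the rectangle. This is zero for the two blocks and positive for every other rectangle.

By Proposition 2 and Lemma 3, it suffices to show that every unipotent automorphism $\varphi$ of $S$ is the identity. By Proposition 5 and Lemma 6, it suffices to show that $\varphi$ fixes $x_{1n}$ and $x_{n1}$.

Let $(a,b,c,d)$ be either block. Apart from the pair $\{x_a,x_d\}$, each of its four generators commutes with every generator of $S$ exactly as in $A$. So $x_b$ and $x_c$ have types $e_b$ and $e_c$. We claim that
$$\Delta=x_ax_d-qx_bx_c=x_dx_a-q^{-1}x_bx_c$$
has type $e_a+e_d$. For $r\notin\{a,d\}$, the required relation holds because $\omega(e_a+e_d,e_r)=\omega(e_b+e_c,e_r)$ by (1). For $r\in\{a,d\}$, we have $\omega(e_a+e_d,e_r)=0$, and
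$$x_a\Delta=x_ax_dx_a-qx_bx_cx_a=\Delta x_a,\qquad x_d\Delta=x_dx_ax_d-q^{-1}x_bx_cx_d=\Delta x_d .$$

By Lemma 4(ii) and (1), if $x^\alpha$ occurs in $\varphi(x_p)$, then $\alpha-e_p$ has equal entries at $a$ and $d$. For $p=a$ this says $\alpha_a=\alpha_d+1\ge1$. Since $a$ precedes $d$, a factor $x_a$ can be moved to the left end of $x^\alpha$ at the cost of a scalar. Hence $\varphi(x_a)\in x_aS$. In the same way, $\varphi(x_d)\in Sx_d$.

By Lemma 4(i), $\varphi$ fixes $x_a$ and $x_d$. Then (R3) gives $\varphi(x_b)\varphi(x_c)=x_bx_c$. Both factors must have degree one, so $\varphi$ fixes $x_b$ and $x_c$. Applying this to the two blocks shows that $\varphi$ fixes $x_{1n}$ and $x_{n1}$. ∎

## Appendix. The primitivity criterion

Let $K=\mathbb C$, and let $v_2$ be the $2$-adic valuation. On the way to Theorem A, [LL1] proves the following.

**Theorem C** (Launois–Lenagan). *$R$ is primitive if and only if $v_2(m)\ne v_2(n)$.*

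Here, and only here, we use two further published facts.

- The noetherian domain $R$ is primitive if and only if the centre of $\operatorname{Frac}R$ is $\mathbb C$. This is part of the Dixmier–Moeglin equivalence [GLet; BG, Chapter II.8].
- For each full diagonal $D$ of $P$, the quantum minor $\Delta_D$ with main diagonal $D$ commutes with every generator up to a power of $q$ [GLen, §5].

*Proof.* **Step 1: the centre of $\operatorname{Frac}R$ is $\mathbb C$ if and only if $\operatorname{rad}\omega=0$.** Order monomials by the weight $w_{ij}=ij$, breaking ties lexicographically on exponents. Leading terms then multiply as in $A$.

Suppose $\operatorname{rad}\omega=0$, and let $z=fg^{-1}\ne0$ be central, with $f,g\in R$. Let $\alpha,\beta$ be the leading exponents of $f,g$. The identities $fg=gf$ and $fx_pg=gx_pf$ give $\omega(\alpha-\beta,e_p)=0$ for all $p$, so $\alpha=\beta$. Choose $\lambda\in\mathbb C$ such that $f-\lambda g$ has no term $x^\beta$. The same argument, applied to $z-\lambda$, forces $z=\lambda$.

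Conversely, let $0\ne\gamma\in\operatorname{rad}\omega$. By (2), it has a constant value $\gamma_D$ on each diagonal $D$. The minor $\Delta_D$ has leading exponent $\sum_{p\in D}e_p$, and therefore has this type. So $\prod_D\Delta_D^{\gamma_D}$ is central. It is not a scalar, since its numerator and denominator have different leading exponents.

**Step 2: the radical.** The vector $e_{11}$ and the vectors paired with $\gamma$ in §4 span $\mathbb Z^P$. So $\operatorname{rad}\omega$ is defined by (2), (3) and $\omega(e_{11},\gamma)=0$.

Using (2), write $\gamma_{ij}=g_{j-i}$, with indices modulo $m+n$. Each residue other than $n$ corresponds to exactly one diagonal. Put $g_n=-g_0$. Then (3) is equivalent to $g_s+g_{s-m}=0$ for all $s\ne n$. Given this,
$$2\,\omega(e_{11},\gamma)=2\sum_sg_s=\sum_s(g_s+g_{s-m})=g_n+g_{n-m}.$$
Thus $\operatorname{rad}\omega$ is identified with the integer functions on $\mathbb Z/(m+n)$ that change sign under translation by $m$. A nonzero such function exists exactly when $(m+n)/\gcd(m,n)$ is even, that is, when $v_2(m)=v_2(n)$. ∎

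## References

- **[AC]** J. Alev and M. Chamarie, *Dérivations et automorphismes de quelques algèbres quantiques*, Comm. Algebra 20 (1992), 1787–1802.
- **[BG]** K. A. Brown and K. R. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, 2002.
- **[CPWZ]** S. Ceken, J. H. Palmieri, Y. Wang and J. J. Zhang, *The discriminant criterion and automorphism groups of quantized algebras*, arXiv:1402.6625.
- **[DK]** C. De Concini and V. G. Kac, *Representations of quantum groups at roots of 1*, Progr. Math. 92, Birkhäuser, 1990, 471–506.
- **[GLen]** K. R. Goodearl and T. H. Lenagan, *Quantum determinantal ideals*, Duke Math. J. 103 (2000), 165–190.
- **[GLet]** K. R. Goodearl and E. S. Letzter, *The Dixmier–Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras*, Trans. Amer. Math. Soc. 352 (2000), 1381–1403.
- **[GY]** K. R. Goodearl and M. T. Yakimov, *Unipotent and Nakayama automorphisms of quantum nilpotent algebras*, in Commutative Algebra and Noncommutative Algebraic Geometry II, Cambridge Univ. Press, 2015; arXiv:1311.0278.
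- **[J]** H. Jin, *Graded automorphisms of multiparameter quantum matrix algebras*, arXiv:2610.39366.
- **[JM]** G. Johnson and H. Melikyan, *On automorphisms of quantum Schubert cells*, arXiv:2302.11625.
- **[LL1]** S. Launois and T. H. Lenagan, *Primitive ideals and automorphisms of quantum matrices*, Algebr. Represent. Theory 10 (2007), 339–365; arXiv:math/0511409.
- **[LL2]** S. Launois and T. H. Lenagan, *Automorphisms of quantum matrices*, Glasgow Math. J. 55A (2013), 89–100.
- **[LMZ]** J.-F. Lü, X.-F. Mao and J. J. Zhang, *Nakayama automorphism and applications*, arXiv:1408.5761.
- **[Y1]** M. Yakimov, *The Launois–Lenagan conjecture*, J. Algebra 392 (2013), 1–9.
- **[Y2]** M. Yakimov, *Rigidity of quantum tori and the Andruskiewitsch–Dumas conjecture*, Selecta Math. 20 (2014); arXiv:1204.3218.
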